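\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{The hitting time of rainbow $k$-connection number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloured graph is rainbow $k$-connected if any two vertices are joined by $k$ internally disjoint paths, none of which repeats a colour. If $r$ colours suffice for this, then any two vertices are joined by $k$ internally disjoint paths of length at most $r$. Heckel and Riordan proved that for $r=2$ and $k=1$ these two properties have the same hitting time in the random graph process, with high probability. We find the range of $k$ in which their theorem remains true: it holds below $\kappa^*\log n$ and fails above it, where $\kappa^*=0.7999\ldots$. We also determine the sharp threshold for every fixed $r\ge2$ and every $k=o(n^{1/(r-1)})$, in terms of an extremal constant which we evaluate for $r\le 3$. It follows that for $r\ge3$ the two hitting times differ by a constant factor throughout this range of $k$.
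\end{abstract}

\section{Introduction}

Rainbow connection is a coloured strengthening of connectivity due to Chartrand, Johns, McKeon and Zhang \cite{cjmz1,cjmz2}. A path in an edge-coloured graph is \emph{rainbow} if no colour appears on it twice. The \emph{rainbow $k$-connection number} $\rc_k(G)$ is the least number of colours in an edge colouring under which any two vertices are joined by $k$ internally disjoint rainbow paths. The case $k=1$ is the rainbow connection number.

Let $\cR_{r,k}$ be the property $\rc_k(G)\le r$. Let $\cD_{r,k}$ be the property that any two vertices are joined by $k$ internally disjoint paths of length at most $r$, so that $\cD_{r,1}$ means having diameter at most $r$. Both properties are increasing, and $\cR_{r,k}\subset\cD_{r,k}$. We ask when this necessary condition is sufficient in random graphs.

Throughout, $r\ge 2$ is fixed, logarithms are natural, and \emph{whp} means with probability tending to $1$ as $n\to\infty$. We measure the density of $\Gnp$ by
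\[
 \mu=n^{r-1}p^r,
\]
which is asymptotically the expected number of paths of length $r$ between two given vertices. In the \emph{random graph process} the edges of $K_n$ arrive in a uniformly random order, and the \emph{hitting time} $\tau(\mathcal P)$ is the number of edges present when the property $\mathcal P$ first holds (or $\infty$ if it never does).

Bollob\'as \cite{bollobas} showed that $\cD_{r,1}$ has a sharp threshold at $\mu=2\log n$. The threshold for $\cR_{r,k}$ was found up to a constant factor by Caro, Lev, Roditty, Tuza and Yuster \cite{caro} for $r=2$ and $k=1$, and by He and Liang \cite{he} for all $r$ and $k=O(\log n)$; see also Fujita, Liu and Magnant \cite{flm}. Heckel and Riordan \cite{hr1} proved that whp $\tau(\cR_{2,1})=\tau(\cD_{2,1})$. For $r\ge3$ they conjectured in \cite{hr2} that the sharp threshold for $\cR_{r,1}$ is at $\mu=\frac{r^{r-2}}{(r-2)!}\log n$, and proved that this is an upper bound.

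Our first result extends the hitting time theorem of \cite{hr1} to an asymptotically optimal range of $k$. Let $\kappa^*=0.7999\ldots$ be the unique solution in $(0,1)$ of
\begin{equation}\label{kstar}
 3+2\kappa\log2=4\kappa e^{1/\kappa-1}.
\end{equation}

\begin{theorem}\label{hitting}
Fix $\theta>0$.
\begin{enumerate}[(i)]
\item Whp $\tau(\cR_{2,k})=\tau(\cD_{2,k})$ simultaneously for all $1\le k\le(\kappa^*-\theta)\log n$.
\item If $(\kappa^*+\theta)\log n\le k=k(n)\le n-1$, then whp $\tau(\cR_{2,k})>\tau(\cD_{2,k})$.
\end{enumerate}
\end{theorem}

The transition occurs because a second obstruction overtakes the local one. We will locate this obstruction for every $r$. To describe it, for $y,\lambda\ge0$ let
\[
 I(y,\lambda)=\sup_{0\le z<1}\big(z\lambda+y\log(1-z)\big).
\]
This is the Poisson lower tail exponent: it equals $\lambda-y-y\log(\lambda/y)$ if $y<\lambda$ (with $I(0,\lambda)=\lambda$), and $0$ otherwise. It is continuous, homogeneous of degree one, decreasing in $y$, and increasing and convex in $\lambda$. For $a>0$, let $\ell(y,a)$ be the unique $\lambda>y$ with $I(y,\lambda)=a$.

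\begin{definition}
A \emph{pattern} on $N$ points is a tuple $X=(X_1,\dots,X_r)$ of symmetric non-negative $N\times N$ matrices whose sum is the all-ones matrix $J$. Summing over the permutations $\sigma$ of the $r$ colours, set
\[
 R_X=N^{1-r}\sum_\sigma X_{\sigma_1}\cdots X_{\sigma_r},
 \qquad
 \rho_r=\sup_{N,X}\ \min_{a,b}R_X(a,b).
\]
\end{definition}

Thus $R_X(a,b)$ is the probability that a walk of length $r$ from $a$ to $b$ with uniformly random inner points is rainbow, when a step from $x$ to $y$ has colour $i$ with probability $X_i(x,y)$. The constant pattern gives $\rho_r\ge r!/r^r$.

\begin{theorem}\label{threshold}
Fix $r\ge2$ and $\theta>0$, let $1\le k=o(n^{1/(r-1)})$, and set
\[
 \mu^*=\max\Big\{\ell(k,2\log n),\ \frac1{\rho_r}\,\ell\Big(k,\frac{r-1}{r}\log n\Big)\Big\}.
\]
Let $G\sim\Gnp$. If $\mu\ge(1+\theta)\mu^*$, then whp $\rc_k(G)\le r$. If $\mu\le(1-\theta)\mu^*$, then whp $\rc_k(G)>r$.
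\end{theorem}

The first term in $\mu^*$ comes from $\cD_{r,k}$. The second is the point at which a colouring drawn from an optimal pattern leaves about as many pairs short of rainbow paths as there are edges available to repair them.

\begin{proposition}\label{constants}
We have $\rho_2=1/2$ and $\rho_3=2/9$, and $\rho_r<\frac{r-1}{2r}$ for all $r\ge3$.
\end{proposition}

In particular, for $k=o(\log n)$ the sharp threshold for $\cR_{3,k}$ is $\mu=3\log n$, as conjectured in \cite{hr2} for $k=1$. For general $r$ that conjecture is equivalent to $\rho_r=r!/r^r$. We also see that the hitting time theorem is special to two colours.

\begin{corollary}\label{gap}
For each $r\ge3$ there is a constant $c_r>1$ such that, if $1\le k=o(n^{1/(r-1)})$, then whp $\tau(\cR_{r,k})\ge c_r\,\tau(\cD_{r,k})$.
\end{corollary}

We do not decide the case $k\sim\kappa^*\log n$ of Theorem~\ref{hitting}, nor do we evaluate $\rho_r$ for $r\ge4$. Maximising the \emph{average} entry of $R_X$ is the anti-Ramsey multiplicity problem of De Silva, Si, Tait, Tun\c{c}bilek, Yang and Young \cite{dstty}, who record the conjectured value $2/9$ for $r=3$. The averaged problem for paths is studied in \cite{paths}, where the constant pattern is shown not to be optimal for $r\ge4$. We include a short proof of the averaged bound for $r=3$, but claim no priority for it.

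Most of the work lies in the next two propositions. We couple the graphs $\Gnp$ with each other and with the process in the usual way, by giving the edges of $K_n$ independent uniform labels in $[0,1]$.

\begin{proposition}\label{recolour}
Fix $0\le\kappa<\kappa'$ and $0<C_-\le C_+$ with $I(\kappa',\rho_rC_-)>1-1/r$. Suppose that either $I(\kappa',C_-)>2$, or $r=2$ and $I(\kappa',C_-)>5/4$. Let $G^-\subset G^+$ be the random graphs with $\mu=C_\pm\log n$. Then whp, for every $k\le\kappa\log n$ and every graph $G$ with $G^-\subset G\subset G^+$, if $G\in\cD_{r,k}$ then $G\in\cR_{r,k}$.
\end{proposition}

\begin{proposition}\label{lower}
Let $k\ge1$ with $k/\log n\to\kappa<\infty$, and let $\mu=C\log n$, where $C>0$ is a constant with $I(\kappa,\rho_rC)<1-1/r$. Then whp $\Gnp\notin\cR_{r,k}$.
\end{proposition}

The proof of Proposition~\ref{recolour} follows the plan of Heckel and Riordan \cite{hr1,hr2}: colour in advance, show that the paths of the deficient pairs rarely overlap, and recolour them. For $k=1$ and the constant pattern, the exponent in Proposition~\ref{lower} was predicted heuristically in \cite{hr2}. Our proof uses a dense model obtained by duality, as in Conlon and Gowers \cite{cg}, together with a Rademacher bound for the trace norm, as in Srebro and Shraibman \cite{ss}. It also uses Chebyshev extrapolation in the spirit of Linial and Nisan \cite{ln}, and a final count resembling the fingerprint method of Kleitman and Winston \cite{kw}.

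\section{Proofs}

We write $V$ for the vertex set, $\Gamma(v)$ for the neighbourhood of $v$, and $D=np$, so that $D^r=n\mu$. An \emph{$r$-path} is a path of length $r$, and a \emph{colouring} is an edge colouring with $r$ colours. The notation $O^*(\cdot)$ hides a fixed power of $\log n$. We begin by deducing the theorems from the propositions and from two simpler statements, Lemmas~\ref{uncoloured} and \ref{largek} below.

\subsection{Proofs of Theorems~\ref{hitting} and \ref{threshold}}

When $k=k(n)$ is a single sequence, we may pass to a subsequence and assume that $k/\log n\to\kappa\in[0,\infty]$.

\begin{proof}[Proof of Theorem~\ref{threshold} and Corollary~\ref{gap}]
By convexity, $I(y,a\lambda)\ge aI(y,\lambda)$ for $a\ge1$. Hence $\ell(k,2\log n)\le\frac{2r}{r-1}\ell(k,\frac{r-1}r\log n)$. By Proposition~\ref{constants}, for $r\ge3$ the second term in $\mu^*$ therefore exceeds the first by at least a constant factor $\frac{r-1}{2r\rho_r}>1$. So the corollary follows from the theorem and Lemma~\ref{uncoloured}(i).

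If $\kappa=\infty$, then $\mu^*\sim k/\rho_r$ and the theorem follows from Lemma~\ref{largek}. Otherwise, by monotonicity we may take $\mu=C\log n$ with $C$ a constant different from $C^*=\max\{\ell(\kappa,2),\ell(\kappa,1-1/r)/\rho_r\}$. If $C>C^*$, apply Lemma~\ref{uncoloured}(i) and Proposition~\ref{recolour}, with $C_\pm=C$ and with both of its parameters $\kappa,\kappa'$ slightly above $\lim k/\log n$. If $C<C^*$, then either Proposition~\ref{lower} applies, or $r=2$ and Lemma~\ref{uncoloured}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hitting}]
Let $\lambda=\lambda(\kappa)=\ell(\kappa,1/2)$. Then $I(\kappa,2\lambda)=\frac12+\lambda-\kappa\log2$. For $\kappa>0$ we have $\lambda'=\log(\lambda/\kappa)/(1-\kappa/\lambda)>1$, so $I(\kappa,2\lambda)$ increases strictly from $1$ to $\infty$. It equals $2$ when $\lambda=\frac32+\kappa\log2$, and substituting this into $I(\kappa,\lambda)=\frac12$ gives \eqref{kstar}. Thus $2\ell(\kappa,1/2)<\ell(\kappa,2)$ for $\kappa<\kappa^*$, and the reverse inequality holds for $\kappa>\kappa^*$.

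For (i), let $0\le\kappa_0<\kappa^*$. Choose $C_-<\ell(\kappa_0,2)<C_+$ and then $\eta>0$ so that
\[
 I(y,C_-/2)>\tfrac12\qquad\text{and}\qquad \tfrac54<I(y,C_-)<2<I(y,C_+)
\]
for all $y\ge0$ with $|y-\kappa_0|\le2\eta$. Consider the integers $k\ge1$ with $|k/\log n-\kappa_0|\le\eta$. By Lemma~\ref{uncoloured}, applied to the least and the greatest of them, whp $G^-\notin\cD_{2,k}$ and $G^+\in\cD_{2,k}$ for all of them. The graph at time $\tau(\cD_{2,k})$ then lies between $G^-$ and $G^+$, so it is in $\cR_{2,k}$ by Proposition~\ref{recolour}. Finitely many such intervals cover $[0,\kappa^*-\theta]$.

For (ii), it suffices to find $p$ such that whp $\Gnp\in\cD_{2,k}\setminus\cR_{2,k}$. If $\kappa<\infty$, take $\mu=C\log n$ with $\ell(\kappa,2)<C<2\ell(\kappa,1/2)$, and use Lemma~\ref{uncoloured}(i) and Proposition~\ref{lower}. If $\kappa=\infty$, take $p=\min\{1,\sqrt{3k/(2n)}\}$. By the Chernoff bound, whp $\cD_{2,k}$ holds and all degrees are $(1+o(1))np$. A vertex of degree $d$ is the middle of at most $d^2/4$ rainbow $2$-paths. So any colouring has at most $(3/8+o(1))kn^2$ rainbow $2$-paths, whereas $\cR_{2,k}$ requires at least $(k-1)\binom n2$.
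\end{proof}

\subsection{Bounds for numbers of paths}

The Chernoff, Hoeffding, bounded difference and Janson inequalities are used in their standard forms; see \cite{blm,jlr}. If a path has both ends in a graph $H$, then its edges outside $H$ split into \emph{ears}, that is, paths meeting $H$ exactly in their ends. Attaching an ear of length $l$ multiplies the expected number of copies of a bounded graph by
\begin{equation}\label{ear}
 O(n^{l-1}p^l)=O(\mu/D^{r-l}).
\end{equation}
The first lemma uses the maximal disjoint families of Spencer \cite{spencer}.

\begin{lemma}\label{tail}
Suppose that $\mu\to\infty$, $\mu=o(D)$ and $y=O(\mu)$. Let $Z$ be a set of $O(1)$ vertices, and let $\mathcal A$ be a family of $r$-paths in $K_n$ with both ends in $Z$ and no inner vertex in $Z$. Put $\lambda=|\mathcal A|p^r$. Then $\Gnp$ contains more than $y$ members of $\mathcal A$ with disjoint interiors, except with probability at most $\exp(-I(y,\lambda)+o(\mu))$.
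\end{lemma}

\begin{proof}
Fix $j\le y$ members with disjoint interiors. The members avoiding these interiors use none of their edges, and the expected number present is $\lambda-o(\mu)$. By \eqref{ear}, the expected number of pairs of present members sharing an edge is $O(\mu^2/D)=o(\mu)$. By Janson's inequality, the $j$ paths are present and form a maximal family with probability at most $p^{rj}e^{-\lambda+o(\mu)}$. Now use $\sum_{j\le y}e^{-\lambda}\lambda^j/j!\le e^{-I(y,\lambda)}$.
\end{proof}

\begin{lemma}\label{uncoloured}
Let $G\sim\Gnp$ and $1\le k=o(n^{1/(r-1)})$.
\begin{enumerate}[(i)]
\item If $\theta>0$ is fixed and $\mu\ge(1+\theta)\ell(k,2\log n)$, then whp $G\in\cD_{r,k}$.
\item If $r=2$, $k/\log n\to\kappa<\infty$ and $\mu=C\log n$ with $C$ constant and $I(\kappa,C)<2$, then whp $G\notin\cD_{2,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume equality. Then $\mu=o(D)$ and $I(k,\mu)\ge2\log n+\Omega(\mu)$, so Lemma~\ref{tail} and the union bound suffice.

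For (ii), we may increase $C$ so that $C>\kappa$. Let $q$ be the probability that a given pair has fewer than $k$ common neighbours. Stirling's formula gives $q\ge n^{-I(\kappa,C)-o(1)}$. The number of non-adjacent such pairs has mean $(1+o(1))n^2q/2\to\infty$. Two disjoint pairs are both counted with probability at most $q^2/(1-p^2)^4$, as we see by ignoring the edges between them. Two pairs sharing a vertex are both counted with probability at most $n^{o(1)}q^2$, by Lemma~\ref{tail}. By Chebyshev's inequality, whp such a pair exists.
\end{proof}

Call a $v$--$w$ path \emph{regular} if it has length $r$ and shares no inner vertex with any other $v$--$w$ path of length at most $r$.

\begin{lemma}\label{regular}
If $\mu=\Theta(\log n)$, then whp every pair of vertices of $\Gnp$ is joined by $O(\log n)$ paths of length at most $r$, and all but $O(1)$ of these are regular.
\end{lemma}

\begin{proof}
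The probability that some pair has $j$ regular paths is at most $n^2\mu^j/j!$, which is $o(1)$ if $j$ is a large multiple of $\log n$.

Suppose that $v,w$ have sufficiently many irregular paths. Start with $H=\{v,w\}$, and repeat the following step $2r+1$ times. Add to $H$ an irregular path $P$ not contained in $H$. If $P$ is an ear of length $r$, also add another $v$--$w$ path of length at most $r$ through an inner vertex of $P$. This second path is not contained in $H\cup P$, since it would otherwise equal $P$. Every step adds an ear of length less than $r$. By \eqref{ear}, the expected number of the resulting graphs is $O^*(n^2D^{-2r-1})=o(1)$.
\end{proof}

\subsection{Patterns}

\begin{proof}[Proof of Proposition~\ref{constants}]
Let $x_0,\dots,x_r$ be independent uniform points of a pattern $X$, and colour the steps independently according to $X$. The probability $\bar R$ that the $r$ colours are distinct is the average entry of $R_X$, so it suffices to bound $\bar R$. Let $d_i(a)$ be the average of row $a$ of $X_i$, and let $f$ be the vector with coordinates $f_i=d_i-1/r$. Two consecutive steps have the same colour with probability $\E\sum_id_i^2=1/r+\E|f|^2$.

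For $r=2$ this gives $\bar R\le1/2$. For $r=3$, inclusion--exclusion gives
\begin{align*}
 \bar R&=1-2\sum_i\E d_i^2-\sum_i(\E d_i)^2+2\sum_i\E\,d_i(x_0)X_i(x_0,x_1)d_i(x_1)\\
 &=\tfrac29-\tfrac23\E|f|^2-|\E f|^2+2\sum_i\E\,f_i(x_0)X_i(x_0,x_1)f_i(x_1).
\end{align*}
If $f,g\in\mathbb R^3$ have coordinate sum zero, then $f_ig_i=\frac23\langle f,e\rangle\langle g,e\rangle$ for a unit vector $e$. Since reflection in $e$ is an isometry, $f_ig_i\le\frac13(\langle f,g\rangle+|f||g|)$. The last term in the display is therefore at most $\frac23|\E f|^2+\frac23(\E|f|)^2$, and $\bar R\le2/9$.

Now let $r\ge4$ and $h=\lfloor r/2\rfloor$. The disjointness graph on the $h$-sets of colours is triangle-free. By the Motzkin--Straus theorem \cite{ms}, two independent identically distributed sets, each of size $h$ with probability $q$, are disjoint $h$-sets with probability at most $q^2/2$. We apply this to the sets of colours on the first $h$ and the last $h$ steps. For odd $r$ we obtain $\bar R\le\frac12(1-1/r)^2$.

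For even $r$, condition on $x_h$, so that $q=q(x_h)$, and put $a=\E\min_id_i\in[0,1/r]$. Considering the first two steps from $x_h$, we have $q(x_h)\le1-a$ and $\E q\le1-1/r-(1/r-a)^2$. Hence
\[
 \bar R\le\tfrac12\max_{0\le a\le1/r}(1-a)\big(1-1/r-(1/r-a)^2\big)<\tfrac12(1-1/r).\qedhere
\]
\end{proof}

\begin{lemma}\label{blowup}
If $\rho<\rho_r$ and $n$ is large, then $K_n$ has a colouring in which every pair is joined by at least $\rho n^{r-1}$ rainbow $r$-paths.
\end{lemma}

\begin{proof}
Take a pattern $X$ on $N$ points with $\min R_X>\rho$. Split $V$ into $N$ almost equal classes and colour the edges independently according to $X$. For a given pair, $O(n)$ edges each lie on $O(n^{r-2})$ of its $r$-paths, and every other edge lies on $O(n^{r-3})$. By the bounded difference inequality, the pair has too few rainbow paths with probability $e^{-\Omega(n)}$.
\end{proof}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and trace norms.

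\begin{lemma}\label{rectangle}
For each $\rho'>\rho_r$ there is $\alpha_0>0$ such that every pattern $X$ on $N$ points has sets $U,U'$ of size at least $\alpha_0N$ for which the average of $R_X$ on $U\times U'$ is at most $\rho'$.
\end{lemma}

\begin{proof}
For $r=2$ take all the points. For $r\ge3$, write
\[
 R_X(a,b)=\sum_\sigma\langle g_{a,\sigma_1},B_\sigma g_{b,\sigma_r}\rangle,
\]
where $g_{a,i}=N^{-1/2}X_i(a,\cdot)$ has norm at most $1$, and $B_\sigma=N^{2-r}X_{\sigma_2}\cdots X_{\sigma_{r-1}}$ has Frobenius norm at most $1$. Fix a small $\theta>0$. Each $B_\sigma$ has at most $\theta^{-2}$ singular values above $\theta$. Classify the points $a$ by the inner products, rounded to multiples of $\theta^3$, of the $g_{a,i}$ with the corresponding singular vectors. There are at most $m=m(r,\theta)$ classes, and the classes of $a$ and $b$ determine $R_X(a,b)$ up to $O(\theta)$.

Delete the classes of size less than $\theta N/m$. This changes the remaining entries of $R_X$ by $O(\theta)$, and the smaller pattern has an entry at most $\rho_r$. Let $U,U'$ be the classes of its two points.
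\end{proof}

Given a coloured graph, let $A_i$ be the adjacency matrix of colour $i$. We will use the following case of the matrix Bernstein inequality \cite{tropp}. Let $B$ be a symmetric $n\times n$ matrix with zero diagonal, whose entries above the diagonal are independent, have mean zero and are at most $b$ in absolute value. If the variances in each row sum to at most $s^2$, then
\begin{equation}\label{bernstein}
 \E\|B\|=O(s\sqrt{\log n}+b\log n).
\end{equation}

\begin{lemma}\label{dense}
Let $D\ge n^{1/r}$. Whp, for every colouring of $\Gnp$ there is a pattern $X$ on $V$ with $\|A_i-pX_i\|\le\sqrt D\log n$ for all $i$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of the graph, and let $Q_1,\dots,Q_r$ range over the symmetric matrices of trace norm at most $1$. By the minimax theorem,
\begin{align*}
 \min_X\sum_i\|A_i-pX_i\|
 &=\max_{Q}\Big(\sum_i\langle A_i,Q_i\rangle-p\sum_{a,b}\max_iQ_i(a,b)\Big)\\
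 &\le p+2\max_Q\sum_{a<b}(A(a,b)-p)\max_iQ_i(a,b).
\end{align*}
The last expression does not depend on the colouring.

For a bounded class $\Phi$ of functions on pairs, let $\mathrm{Rad}(\Phi)=\E\sup_{\phi\in\Phi}\sum_e s_eA(e)\phi(e)$, where the $s_e$ are independent random signs. The symmetrisation inequality states that $\E\sup_\phi\sum_e(A(e)-p)\phi(e)\le2\,\mathrm{Rad}(\Phi)$. The contraction principle states that applying a $1$-Lipschitz map fixing $0$ to the values of all $\phi$ does not increase $\mathrm{Rad}(\Phi)$. (For both, see \cite[Chapter 11]{blm}.) Since $\max(a,b)=(a+b+|a-b|)/2$, the class of pointwise maxima of two classes has $\mathrm{Rad}$ at most the sum of theirs. So the expression above has expectation at most $p+2r\E\|A^{\pm}\|$, where $A^\pm$ is the randomly signed adjacency matrix. This is $O(\sqrt{D\log n})$ by \eqref{bernstein}, and Markov's inequality finishes the proof.
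\end{proof}

\begin{lemma}\label{largek}
Let $k/\log n\to\infty$, $k=o(n^{1/(r-1)})$ and $\mu=Ck$ with $C>0$ constant. Whp $\Gnp\in\cR_{r,k}$ if $\rho_rC>1$, and whp $\Gnp\notin\cR_{r,k}$ if $\rho_rC<1$.
\end{lemma}

\begin{proof}
For the first statement, colour $K_n$ by Lemma~\ref{blowup} with $\rho C>1$, and apply Lemma~\ref{tail} to the rainbow paths of each pair. For the second, choose $\rho'>\rho_r$ with $\rho'C<1$. Given a colouring, take $X,U,U'$ from Lemmas~\ref{dense} and \ref{rectangle}. Whp all degrees are at most $2D$. Replacing the factors $A_i$ by $pX_i$ one at a time, we see that the number of rainbow paths from $U$ to $U'$ is at most
\[
 \sum_\sigma\mathbf 1_U^{\mathsf T}A_{\sigma_1}\cdots A_{\sigma_r}\mathbf 1_{U'}+O(nD^{r-1})\le\rho'\mu|U||U'|+o(n^2\mu).
\]
This is less than the required $k(|U||U'|-n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{recolour}}

Choose $\rho<\rho_r$ and $0<\epsilon<1/(2r)$ with $I(\kappa',\rho C_-)\ge1-1/r+2\epsilon$. Colour $K_n$ by Lemma~\ref{blowup}, before choosing $G^-$ and $G^+$. Call a pair \emph{dangerous} if it is joined by fewer than $\kappa'\log n$ rainbow $r$-paths in $G^-$, and \emph{sparse} if it is joined by fewer than $\kappa'\log n$ $r$-paths in $G^-$. Sparse pairs are dangerous.

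Fix a bounded set $Z$ and $j$ distinct pairs inside $Z$. By Lemma~\ref{tail}, even conditional on the edges of $G^\pm$ inside $Z$,
\begin{equation}\label{joint}
\begin{split}
 \Pb(\text{all $j$ pairs are dangerous})&\le n^{-j(1-1/r+2\epsilon)+o(1)},\\
 \Pb(\text{all $j$ pairs are sparse})&\le n^{-jI(\kappa',C_-)+o(1)}.
\end{split}
\end{equation}
If $I(\kappa',C_-)>2$, then whp there are no sparse pairs. Otherwise $r=2$. Two $2$-paths sharing an edge span three edges and at most four vertices, so the expected number of such paths in $G^+$ joining two sparse pairs is at most $n^{5/2-2I(\kappa',C_-)+o(1)}=o(1)$. Hence whp the $2$-paths of the sparse pairs are pairwise edge-disjoint.

Call an $r$-path of $G^+$ \emph{free} if it is regular in $G^+$ and shares no edge with an $r$-path of $G^+$ joining a different, dangerous pair.

\begin{lemma}\label{free}
Whp, for every pair, all but $O(1)$ of its $r$-paths in $G^+$ are free.
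\end{lemma}

\begin{proof}
Let $L=\lceil3/\epsilon\rceil$. By Lemma~\ref{regular}, it suffices to rule out a pair $\{v,w\}$ with more than $2rL$ regular paths which are not free. Given such a pair, let $H_0=\{v,w\}$. For $j=1,\dots,L$, choose one of these paths $P_j$ with no inner vertex in $H_{j-1}$. Choose an $r$-path $Q_j$ which shares an edge with $P_j$ and joins a dangerous pair $\pi_j\ne\{v,w\}$, and put $H_j=H_{j-1}\cup P_j\cup Q_j$.

We bound the expected number of these configurations. Each $P_j$ contributes a factor $O(\log n)$. The path $Q_j$ has at most $r-1$ new edges, and no more new vertices than new edges, so it contributes $O(D^{r-1})=O^*(n^{1-1/r})$. If $\pi_j$ has not occurred before, \eqref{joint} supplies a further factor $n^{-(1-1/r+2\epsilon)+o(1)}$.

If $\pi_j$ has occurred before, then both ends of $Q_j$ lie in $H_{j-1}$. Moreover $Q_j\not\subset H_{j-1}\cup P_j$, as otherwise $Q_j$ would contain all of $P_j$ and so equal it. So $Q_j$ adds at least one ear, all its ears have length less than $r$, and it contributes only $O^*(1/D)$. In both cases step $j$ contributes $O(n^{-\epsilon})$, so the expectation is $O(n^{2-\epsilon L})=o(1)$.
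\end{proof}

Now recolour every free path of a dangerous pair, and every $r$-path in $G^+$ of a sparse pair, so that it becomes rainbow. These paths are pairwise edge-disjoint, so there is no conflict. The free paths of the other pairs are unchanged. Thus every pair which is not sparse has at least $\kappa'\log n-O(1)\ge k$ internally disjoint rainbow paths in $G^-$. For a sparse pair, every path of length at most $2$ in $G^+$ is now rainbow, and if $G\in\cD_{2,k}$ then at least $k$ of these lie in $G$. \qed

\subsection{Proof of Proposition~\ref{lower}}

\subsubsection{Overview}

Call a colouring \emph{valid} if it witnesses $\cR_{r,k}$. We first approximate every colouring by a model from a small family. We then show that, in a valid colouring, many edges end in small sets of vertices which can be predicted from the rest of the coloured graph. Each such edge costs a factor $n^{-\epsilon}$ in probability, and together they outweigh the $e^{O(nD)}$ choices of colouring.

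Fix $\rho_r<\rho'<\rho<1$ and $0<\epsilon<1/(15r)$ with $I(\kappa,\rho C)<1-1/r-11\epsilon$, and put
\[
 M=n^{1-10\epsilon}/D,\qquad\beta=(\log n)^{-1/2},\qquad\zeta=n^{-1/(3r)}.
\]
Note that $D^{r-1}=n\mu/D$. All asymptotic estimates below are uniform over graphs, colourings and vertices. Let $B_j(F)$ be the set of vertices within distance $j$ of $F$.

\begin{lemma}\label{balls}
Whp $G\sim\Gnp$ has the following properties.
\begin{enumerate}[(i)]
\item For all $v$ and $1\le j\le r-1$, there are $(1+O(\zeta))D^j$ vertices at distance $j$ from $v$.
\item For all $u\ne u'$, $|B_{r-1}(u)\cap B_{r-1}(u')|=O^*(D^{r-2})$.
\item Whenever $|F|\le2\beta D$, $|V\setminus B_{r-1}(F)|=(1+O(\zeta))\,n\exp(-p|B_{r-2}(F)|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a breadth-first search, each layer has a binomial size given the earlier ones, and the Chernoff bound gives (i).

For (ii), let $v$ lie in both balls. In a breadth-first tree rooted at $v$, the paths to $u$ and $u'$ separate at a vertex $y$ of depth $j\le r-2$, which lies on a $u$--$u'$ path of length at most $2(r-1-j)$. By (i) and Lemma~\ref{regular} there are $O^*(D^{\max\{0,r-2-2j\}})$ choices for $y$, and then $O(D^j)$ for $v$.

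For (iii), explore from $F$ to depth $r-2$. By (i) we may assume that $|B_j(F)|\le2|F|D^j$ for $j\le r-2$. The number of vertices outside $B_{r-1}(F)$ is then binomial with mean $(1+O^*(1/D))n\exp(-p|B_{r-2}(F)|)=n^{1-o(1)}$. The estimate fails with probability $\exp(-\zeta^2n^{1-o(1)})$, and there are only $\exp(n^{1/r+o(1)})$ sets $F$.
\end{proof}

Call $G$ \emph{typical} if it satisfies the conclusions of Lemmas~\ref{regular}, \ref{dense} and \ref{balls}. A typical graph has maximum degree at most $2D$, and so at most $r^{nD}$ colourings.

\subsubsection{First step: A model for the colouring}

For $T\subset V$ and a colour $i$, let $S_i^T(v,u)$ be $1$ if some rainbow path from $v$ to $u$, possibly of length zero, avoids colour $i$ and has all its inner vertices in $T$. Let it be $0$ otherwise.

A \emph{model} is a tuple $(L_1,\dots,L_r,\Lambda)$ of non-negative $n\times n$ matrices in which all entries of the $L_i$ are at most $2\mu/D$. Given a coloured graph and a model, call a vertex $u$ \emph{$(x,T,t)$-unusual} if $x\in[0,M]^T$ and, for some $i$,
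\[
 \Big|\sum_{v\in T}x(v)\big(S_i^T(v,u)-t^{r-2}L_i(v,u)\big)\Big|>n^{-2\epsilon}\,\frac{\|x\|_1+n}{D}.
\]
Call $(T,t)$ \emph{accurate} if for every $x$ at most $n^{1-\epsilon}$ vertices are $(x,T,t)$-unusual. A \emph{$t$-random} set contains each vertex independently with probability $t$.

\begin{lemma}\label{model}
There is a deterministic family of $e^{O(nD)}$ models such that every colouring $c$ of a typical graph has a model in the family with the following properties.
\begin{enumerate}[(i)]
\item For all $v,w$, $\Lambda(v,w)=\sum_{u\in\Gamma(w)}L_{c(uw)}(v,u)+O^*(D^{-1/2})$.
\item $\|\Lambda-\mu R_X\|_F=O^*(n/\sqrt D)$ for some pattern $X$ on $V$.
\item If $1/2\le t\le1$ and $T$ is $t$-random, then $(T,t)$ is accurate with probability $1-O(1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a \emph{sample} by keeping each edge independently with probability $q=1/\log n$, and let $\hat A_i$ be its adjacency matrix in colour $i$, divided by $q$. By \eqref{bernstein}, some sample has at most $2qnD$ edges and satisfies $\|\hat A_i-A_i\|=O^*(\sqrt D)$ for all $i$. From this sample alone, choose a pattern $X$ minimising $\sum_i\|\hat A_i-pX_i\|$. By Lemma~\ref{dense}, the matrices $E_i=A_i-pX_i$ have operator norm $O^*(\sqrt D)$. Define
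\[
 L_i^0=\sum_\sigma A_{\sigma_1}\cdots A_{\sigma_{r-2}}\,pX_{\sigma_{r-1}},\qquad\Lambda^0=\sum_iL_i^0A_i,
\]
where the first sum is over the orderings of the colours other than $i$. The entries of $L_i^0$ are at most $(1+o(1))pD^{r-2}=(1+o(1))\mu/D$.

Let $A_i'$ denote either $\hat A_i$ for a fresh sample, or $A_iP_T/t$, where $T$ is $t$-random and $P_T$ is the coordinate projection onto $T$. For a fixed vector $h$, Hoeffding's inequality gives $\|(A_i'-A_i)h\|_\infty=O^*(\sqrt D\|h\|_\infty)$ with probability $1-O(n^{-3})$. Also, $A_i'$ has row sums $O^*(D)$. We use the identity
\[
 A'_{\sigma_1}\cdots A'_{\sigma_{r-2}}-A_{\sigma_1}\cdots A_{\sigma_{r-2}}
 =\sum_jA'_{\sigma_1}\cdots A'_{\sigma_{j-1}}(A'_{\sigma_j}-A_{\sigma_j})A_{\sigma_{j+1}}\cdots A_{\sigma_{r-2}}.
\]
It shows that, with probability $1-O(1/n)$,
\begin{equation}\label{sampling}
 \text{replacing each $A_j$ by $A_j'$ in $L_i^0$ changes every entry by $O^*(D^{-3/2})$.}
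\end{equation}

Choose a second sample with at most $2qnD$ edges for which \eqref{sampling} holds and all entries of $L_i^0(\hat A_i-A_i)$ are $O^*(D^{-1/2})$. Let $L_i$ be the result of the replacement, and let $\Lambda=\sum_iL_i\hat A_i$. The model depends only on the two coloured samples, for which there are $e^{O(qnD\log n)}=e^{O(nD)}$ possibilities. The entries of $\Lambda-\Lambda^0$ are $O^*(D^{-1/2})$, and (i) follows.

For (ii), replace the factors $A_j$ in $\Lambda^0$ by $pX_j$ one at a time. Each error is a product of one $E_j$, one factor $pX_{j'}$ of Frobenius norm at most $D$, and $r-2$ factors of operator norm at most $2D$. Its Frobenius norm is therefore $O^*(D^{r-1/2})=O^*(n/\sqrt D)$.

For (iii), let $\Sigma_i=\sum_\sigma(A_{\sigma_1}P_T)\cdots(A_{\sigma_{r-2}}P_T)A_{\sigma_{r-1}}$. If $N(v,u)$ counts all walks of length $r-1$ from $v$ to $u$, then
\[
 |S_i^T(v,u)-\Sigma_i(v,u)|\le\mathbf 1[u\in B_{r-2}(v)]+\max\{N(v,u)-1,0\}.
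\]
By Lemma~\ref{balls}(i), the right side has row sums $O(\zeta D^{r-1})$.

Next, regard $x\in[0,M]^T$ as a row vector, and for a given $\sigma$ put $x_0=x$ and $x_j=x_{j-1}A_{\sigma_j}P_T$. Then $\|x_j\|_1\le(2D)^j\|x\|_1$ and
\[
 \|x_j\|_2\le p\sqrt n\,\|x_{j-1}\|_1+O^*(\sqrt D)\|x_{j-1}\|_2.
\]
By induction, $\|x_j\|_2=O^*(D^j\|x\|_1/\sqrt n+D^{j/2}\|x\|_2)$. Since $\|x\|_2^2\le M\|x\|_1$, we get
\[
 \|x_{r-2}E_{\sigma_{r-1}}\|_1=O^*\big(\sqrt{nD}\,\|x_{r-2}\|_2\big)
 =\frac nD\,O^*\Big(D^{-1/2}\|x\|_1+n^{-5\epsilon}\sqrt{n\|x\|_1}\Big).
\]
This bounds the error in replacing the last factor of $\Sigma_i$ by $pX_{\sigma_{r-1}}$. If \eqref{sampling} holds for $T$, the resulting matrix differs entrywise from $t^{r-2}L_i$ by $O^*(D^{-3/2})$. Altogether, for every $x$,
\[
 \|x(S_i^T-t^{r-2}L_i)\|_1\le n^{1-4\epsilon}(\|x\|_1+n)/D,
\]
so at most $rn^{1-2\epsilon}$ vertices are unusual.
\end{proof}

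Fix such a model for each colouring of each typical graph, and let
\[
 U_w=\{v\ne w:\Lambda(v,w)\le\rho\mu\}.
\]

\begin{lemma}\label{low}
There is a constant $\alpha>0$ such that, in every colouring of a typical graph, at least $\alpha n$ vertices $w$ satisfy
\begin{equation}\label{start}
 |U_w\setminus B_{r-1}(F)|\ge n^{1-o(1)}\quad\text{for all $F\subset\Gamma(w)$ with $|F|\le\beta D$.}
\end{equation}
\end{lemma}

\begin{proof}
For each $w$, let $F_w$ minimise the left side. Define a matrix $b$ by
\[
 b(v,w)=\mathbf 1[v\notin B_{r-1}(F_w)]\exp(p|B_{r-2}(F_w)|).
\]
Its entries are at most $e^{2\beta\mu}=n^{o(1)}$, and by Lemma~\ref{balls}(iii) its column sums are $(1+O(\zeta))n$. For $w\ne w'$, Lemma~\ref{balls}(ii) gives $p|B_{r-2}(F_w)\cap B_{r-2}(F_{w'})|=O^*(1/D)$. Applying Lemma~\ref{balls}(iii) to $F_w\cup F_{w'}$, we find that distinct columns have inner product $(1+O(\zeta))n$. Thus $(b-J)^{\mathsf T}(b-J)$ has off-diagonal entries $O(\zeta n)$ and diagonal entries at most $n^{1+o(1)}$. Hence $\|b-J\|=O(n\sqrt\zeta)$.

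Take $X$ from Lemma~\ref{model}(ii) and $U,U'$ from Lemma~\ref{rectangle}. The trace norm of a product of two matrices is at most the product of their Frobenius norms, so $\|R_X\|_*\le r!\,n$. Summing over $U\times U'$, we have $\sum b=(1+o(1))|U||U'|$ and
\[
 \sum b\Lambda\le\mu\sum R_X+\mu\|b-J\|\,\|R_X\|_*+\|b\|_F\|\Lambda-\mu R_X\|_F\le(\rho'+o(1))\mu|U||U'|.
\]
By Markov's inequality, $\sum_w\sum_{v\in U_w}b(v,w)\ge3\alpha n^2$ for a constant $\alpha>0$. As the column sums are at most $2n$, at least $\alpha n$ vertices $w$ have $\sum_{v\in U_w}b(v,w)\ge\alpha n$. These satisfy \eqref{start}.
\end{proof}

\subsubsection{Second step: Weights which are spread out}

Consider a valid colouring of a typical graph. Let $Y(v,w)$ be the number of edges $uw$ which are the last edge of a rainbow path from $v$ to $w$, so that $k\le Y(v,w)=O(\log n)$. Define
\[
 \Omega_w(v)=\exp I\big(Y(v,w),\Lambda(v,w)\big)\quad\text{for }v\in U_w,
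\]
and $\Omega_w(v)=0$ otherwise. Write $\Omega_w(Q)=\sum_{v\in Q}\Omega_w(v)$. By the choice of $\epsilon$,
\begin{equation}\label{cap}
 1\le\Omega_w(v)\le n^{-\epsilon}M\qquad\text{for }v\in U_w.
\end{equation}
A \emph{lens} for $w$ is an intersection of two, possibly equal, balls of radius at most $r-1$ in $G-w$. A \emph{test set} for $w$ is either $V\setminus\{w\}$ or a union of at most $D/\log n$ lenses.

\begin{lemma}\label{spread}
There is $\gamma=\gamma(n)\to0$ such that whp, in every valid colouring, all but at most $\gamma n$ vertices $w$ satisfy
\begin{equation}\label{test}
 \Omega_w(Q)\le n^\gamma(|Q|+n^{1-\epsilon})\quad\text{for every test set $Q$.}
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat each fixed $\gamma>0$. Let $\delta>0$ be a much smaller constant and $t=1-\delta$. Suppose that $G$ is typical and that, in some valid colouring, more than $\gamma n$ vertices $w$ have a test set $Q_w$ violating \eqref{test}.

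Take a $t$-random set $T$. Let $Q_w^T$ be defined by the same centres and radii as $Q_w$, but with balls taken in $G[T]$. A ball centred outside $T$ is empty, and $V\setminus\{w\}$ is replaced by $T$. Given $w\notin T$, we have $Q_w^T\subset Q_w$, and each vertex of $Q_w$ lies in $Q_w^T$ with probability at least $1-2r\delta$. So $\Omega_w(Q_w^T)\ge\Omega_w(Q_w)/2$ with probability at least $1/2$. We can therefore fix $T$ so that this inequality holds for a set $W\subset V\setminus T$ of at least $\gamma\delta n/4$ violating vertices, and also $(T,t)$ is accurate, $|T|\ge n/2$, and every vertex has at most $2\delta D$ neighbours outside $T$.

Let $w\in W$. Rounding $z$ down to a multiple of $1/\lceil\log n\rceil$ in the definition of $I(Y,\Lambda)$ loses only $O(1)$. So for one such multiple $z$,
\begin{equation}\label{onez}
 \sum_{v\in Q_w^T\cap U_w}(1-z)^{Y(v,w)}e^{z\Lambda(v,w)}=\Omega\big(\Omega_w(Q_w)/\log n\big).
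\end{equation}
List the neighbours of $w$ in $T$ in any order $u_1,\dots,u_d$, and let $i_j$ be the colour of $wu_j$. Let $x_0$ be the indicator vector of $Q_w^T\cap U_w$. If $x_{j-1}(v)>M$, put $x_j(v)=x_{j-1}(v)$. Otherwise put
\[
 x_j(v)=x_{j-1}(v)\big(1-zS_{i_j}^T(v,u_j)\big)\exp\big(zt^{r-2}L_{i_j}(v,u_j)\big).
\]
By \eqref{cap} and Lemma~\ref{model}(i), whether or not it ever exceeds $M$, each coordinate in the support of $x_0$ ends at least $n^{-O(\delta)}(1-z)^{Y(v,w)}e^{z\Lambda(v,w)}$. So \eqref{onez} gives
\begin{equation}\label{grown}
 \|x_d\|_1\ge n^{\gamma-O(\delta)}(|Q_w|+n^{1-\epsilon}).
\end{equation}

Call step $j$ \emph{bad} if $u_j$ is $(\bar x_{j-1},T,t)$-unusual, where $\bar x_{j-1}$ is $x_{j-1}$ with its entries above $M$ set to zero. For $S,L\in[0,1]$ we have $(1-zS)e^{zL}\le1+z(L-S)+L^2$. Hence a step which is not bad increases the norm by at most $2n^{-2\epsilon}(\|x_{j-1}\|_1+n)/D$. Any step multiplies it by at most $e^{2\mu/D}$. With fewer than $\delta D$ bad steps we would have $\|x_d\|_1\le n^{O(\delta)}(|Q_w|+n^{1-2\epsilon})$, contradicting \eqref{grown}. So, however the neighbourhoods are ordered, there are at least $\gamma\delta^2nD/4$ bad steps in total.

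We now bound the probability of this. Fix $T$ and $W$. Expose $G[T]$ and the degrees from $W$ to $T$, and order each neighbourhood at random. Fix a model, a colouring of $G[T]$ and, for each $w\in W$, the number $z$, the colours $i_j$, and the centres and radii defining $Q_w$. When all exposed degrees are at most $2D$, these are $e^{O(nD)}$ choices in total, including $T$ and $W$.

These choices and $u_1,\dots,u_{j-1}$ determine which vertices of $T$ would make step $j$ bad. We need only consider choices for which there are always at most $n^{1-\epsilon}$ such vertices. As $u_j$ is uniform on at least $n/3$ vertices, each step is bad with conditional probability at most $3n^{-\epsilon}$. The total probability is at most $e^{O(nD)}2^{2nD}(3n^{-\epsilon})^{\gamma\delta^2nD/4}=o(1)$.
\end{proof}

\subsubsection{Third step: Finding unusual neighbours}

Continue with a valid colouring $c$ of a typical graph. Call $w$ \emph{good} if it satisfies \eqref{start} and \eqref{test}. Fix a good vertex $w$, and write $\Omega(v)=\Omega_w(v)$ and $\Lambda(v)=\Lambda(v,w)$. For $u\in\Gamma(w)$, write
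\[
 S_u^T(v)=S_{c(uw)}^T(v,u),\qquad L_u(v)=L_{c(uw)}(v,u),
\]
and let $B_u$ be the ball of radius $r-1$ about $u$ in $G-w$.

By Lemma~\ref{regular}, each vertex lies in $O(\log n)$ of the sets $B_u$. A union of at most $2D$ lenses is a union of $O(\log n)$ test sets. So for any $N\subset\Gamma(w)$ and any lenses $Q_u\subset B_u$,
\begin{equation}\label{lenses}
 \sum_{u\in N}\Omega(Q_u)\le n^{o(1)}\Big(\sum_{u\in N}|Q_u|+n^{1-\epsilon}\Big).
\end{equation}
Also $\Omega(V)\le n^{1+o(1)}$.

Call $u\in\Gamma(w)$ \emph{light} if $\Omega(B_u)\le n^{1+\epsilon/10}/D$, and $\Omega(Q)\le n^{1-\epsilon/2}/D$ for every $Q$ of either of the following two kinds:
\begin{itemize}
\item $B_u\cap B_{u'}$, where $u'\in\Gamma(w)\setminus\{u\}$;
\item a ball of radius $r-2$ in $G-w$ centred at a neighbour of $u$.
\end{itemize}
These sets $Q$ are lenses in $B_u$ of size $O^*(D^{r-2})=O^*(n/D^2)$, while $|B_u|=O^*(n/D)$. By \eqref{lenses}, all but at most $Dn^{-\epsilon/10+o(1)}$ neighbours of $w$ are light.

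For $F\subset\Gamma(w)$, $z\in[0,1]$ and $T\subset V\setminus\{w\}$, define a vector supported on $U_w\cap T$ by
\begin{equation}\label{vector}
 x^T_{w,F,z}(v)=e^{z(\Lambda(v)-\sum_{u\in F}L_u(v))}\prod_{u\in F}\big(1-S_u^T(v)\big)\prod_{u\in(\Gamma(w)\cap T)\setminus F}\big(1-zS_u^T(v)\big).
\end{equation}
Let $Z_v$ be the set of vertices other than $w$ on $v$--$w$ paths of length at most $r$. Then $v\in Z_v$ and $|Z_v|=O(\log n)$. Both \eqref{vector} and $S_u^T(v)$ depend on $T$ only through $T\cap Z_v$.

The value \eqref{vector} is always at most $n^C$. If $|Z_v\setminus T|\le h\log n$, then by Lemma~\ref{regular} at least $Y(v,w)-h\log n-O(1)$ of the factors in the two products are at most $1-z$. Since $I$ is homogeneous, and uniformly continuous on compact sets, for $z<1$ we then have
\begin{equation}\label{envelope}
 x^T_{w,F,z}(v)\le n^{\eta(h)+o(1)}\Omega(v),\qquad\text{where $\eta(h)\to0$ as $h\to0$.}
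\end{equation}
For $u\in\Gamma(w)\setminus F$ and $T\subset V\setminus\{u,w\}$, put
\[
 \psi_u(T,t)=\sum_vx^T_{w,F,z}(v)\big(S_u^T(v)-t^{r-2}L_u(v)\big).
\]
Let $\mathcal Z$ be the set of multiples of $2^{-\lceil\log^2n\rceil}$ in $[0,1)$.

\begin{lemma}\label{derivative}
There is an integer $s=s(n)=Dn^{-o(1)}$, with $s\le\beta D/2$, such that the following holds. For every good $w$ and every $F\subset\Gamma(w)$ with $|F|\le\beta D$, there are $z\in\mathcal Z$ and a set $F'\subset\Gamma(w)\setminus F$ of $s$ light vertices such that $|\psi_u(V\setminus\{u,w\},1)|\ge n^{1-o(1)}/D$ for all $u\in F'$.
\end{lemma}

\begin{proof}
Let $f(z)=\|x^{V\setminus\{w\}}_{w,F,z}\|_1$. By \eqref{start}, $f(0)\ge n^{1-o(1)}$. Since the colouring is valid, $f(1)=0$. As $|f''|\le n^{O(1)}$, some $z\in\mathcal Z$ has $|f'(z)|\ge n^{1-o(1)}$.

Write $x=x^{V\setminus\{w\}}_{w,F,z}$ and $S_u=S_u^{V\setminus\{w\}}$. For $u\in\Gamma(w)\setminus F$, let $x^u$ be $x$ with the factor $1-zS_u$ omitted. As in \eqref{envelope}, the vectors $x$, $x^u$ and $x^{V\setminus\{u,w\}}_{w,F,z}$ are all pointwise at most $n^{o(1)}\Omega$. Differentiating and using Lemma~\ref{model}(i),
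\[
 -f'(z)=\sum_{u\in\Gamma(w)\setminus F}\phi_u+O(n^{1-\epsilon}),\qquad
 \phi_u=\sum_v\big(x^u(v)S_u(v)-x(v)L_u(v)\big).
\]
Thus $\sum_u|\phi_u|\ge n^{1-o(1)}$. On the other hand, $|\phi_u|\le n^{o(1)}(\Omega(B_u)+n/D)$, so by \eqref{lenses} any set $N$ contributes at most $n^{1+o(1)}(|N|/D+n^{-\epsilon})$ to this sum. The vertices for which $|\phi_u|$ is at least half its average contribute at least half the sum. Hence there are at least $Dn^{-o(1)}$ of them, and this remains true after discarding those which are not light.

It remains to compare $\phi_u$ with $\psi_u(V\setminus\{u,w\},1)$ for light $u$. The vectors $x$ and $x^u$ differ only on $B_u$, so replacing $x$ by $x^u$ changes $\phi_u$ by at most $n^{o(1)}\Omega(B_u)/D$. The vectors $x^u$ and $x^{V\setminus\{u,w\}}_{w,F,z}$ differ only at $u$ and on the sets $B_u\cap B_{u'}$ with $u'\ne u$ and $u\in B_{u'}$. There are $O(\log n)$ such sets. By lightness and \eqref{cap}, the total error is at most $n^{1-\epsilon/2+o(1)}/D$.
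\end{proof}

The quantity $\psi_u(V\setminus\{u,w\},1)$ depends on almost all of $G$. We next show that its large value can still be seen when a fixed proportion of the vertices is hidden. Let $\delta>0$ be a small constant, and give the vertices independent uniform labels $\xi_v\in[0,1]$. Put
\[
 T_t=\{v:\xi_v\le t\},\quad W_1=\{v:1-\delta<\xi_v\le1-\delta/2\},\quad W_2=\{v:\xi_v>1-\delta/2\}.
\]
Let $\cT$ consist of $\lceil\log^3n\rceil$ equally spaced points of $[1-\sqrt\delta,1-\delta]$, including its ends.

\begin{lemma}\label{detect}
If $\delta$ is small enough, then for $w,F,z$ and $u\in F'$ as in Lemma~\ref{derivative}, the following event has probability at least $\delta^2/5$: $w\in W_1$, $u\in W_2$, and $u$ is $(x^{T_t}_{w,F,z},T_t,t)$-unusual for some $t\in\cT$.
\end{lemma}

\begin{proof}
Let $g(t)=\E\,\psi_u(T_t\setminus\{u,w\},t)$. The term for $v$ depends only on the labels in $Z_v$, so $g$ is a polynomial of degree at most $d=O(\log n)$. We use two classical inequalities \cite{be}: if a polynomial $P$ of degree at most $d$ satisfies $|P|\le1$ on $[-1,1]$, then $|P(1+y)|\le e^{d\sqrt{2y}}$ for $y\ge0$ (Chebyshev), and $|P'|\le d^2$ on $[-1,1]$ (Markov). They give
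\[
 |g(1)|\le e^{O(d\delta^{1/4})}\max_{1-\sqrt\delta\le t\le1-\delta}|g(t)|\le2e^{O(d\delta^{1/4})}\max_{t\in\cT}|g(t)|.
\]
So for small $\delta$ we can fix $t\in\cT$ with $|g(t)|\ge n^{1-\epsilon/100}/D$. Put $T=T_t\setminus\{u,w\}$ and $x=x^T_{w,F,z}$.

Choose $h>0$ with $\eta(2h)<\epsilon/100$. Let $\mathcal E$ be the event that, for every $v\in U_w$, at most $h\log n$ vertices of $Z_v\setminus\{u\}$ lie outside $T$. For small $\delta$,
\[
 \Pb(\mathcal E^c)\le n\,2^{O(\log n)}\delta^{(h/2)\log n}\le n^{-2C}.
\]
On $\mathcal E$, \eqref{envelope} and \eqref{cap} give $x\le n^{\epsilon/100}\Omega\le M$ pointwise, and $\|x\|_1\le n^{1+\epsilon/100+o(1)}$.

To bound the variance of $\psi_u(T,t)$, put $a(v)=\Omega(v)(\mathbf 1[v\in B_u]+2\mu/D)$. The term for $v$ has second moment at most $2n^{\epsilon/50}a(v)^2$. The terms for $v$ and $v'$ are independent unless $Z_v$ and $Z_{v'}$ share a vertex other than $u$. Hence
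\[
 \operatorname{Var}\psi_u(T,t)\le O(\log n)\,n^{\epsilon/50}\,a(V)\max_{y\ne u,w}a(\{v:y\in Z_v\}).
\]
Since $u$ is light, $a(V)\le n^{1+\epsilon/10+o(1)}/D$.

If $y\in Z_v$, then a $w$--$v$ path of length at most $r$ extends one of the $O(\log n)$ such paths from $w$ to $y$. If that path begins $wu'$ with $u'\ne u$, then $v\in B_{u'}$. By lightness and \eqref{lenses},
\[
 a(B_{u'})=\Omega(B_u\cap B_{u'})+2\mu\,\Omega(B_{u'})/D\le2n^{1-\epsilon/2}/D.
\]
Otherwise it begins $wuy'$, and $v$ lies in the ball of radius $r-2$ about $y'$ in $G-w$. The same bound holds for this ball, again by lightness. The variance is therefore at most
\[
 n^{2+\epsilon/50+\epsilon/10-\epsilon/2+o(1)}/D^2=o(g(t)^2).
\]

So with probability $1-o(1)$, $\mathcal E$ holds and $|\psi_u(T,t)|\ge|g(t)|/2$, which makes $u$ $(x,T,t)$-unusual. This event is independent of $\xi_u$ and $\xi_w$. With probability $\delta^2/4$ we have $w\in W_1$ and $u\in W_2$, and then $T=T_t$.
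\end{proof}

\subsubsection{Fourth step: Counting the unusual edges}

Suppose that $G$ is typical, satisfies the conclusion of Lemma~\ref{spread} and has a valid colouring. Then at least $\alpha n/2$ vertices are good. Let $m=\lfloor\beta D/s\rfloor$, so that $\beta D/2\le ms\le\beta D$.

For each good $w$, start with $F_{w,0}=\emptyset$. For $j=1,\dots,m$, apply Lemma~\ref{derivative} to $F_{w,j-1}$ to obtain $z_{w,j}$ and $F'_{w,j}$, and set $F_{w,j}=F_{w,j-1}\cup F'_{w,j}$. This gives between $\alpha\beta nD/4$ and $\beta nD$ triples $(w,j,u)$ with $u\in F'_{w,j}$, none of them depending on the labels $\xi$. Call such a triple \emph{detected} if $w\in W_1$, $u\in W_2$, and
\begin{equation}\label{detected}
 u\text{ is }\big(x^{T_t}_{w,F_{w,j-1},z_{w,j}},T_t,t\big)\text{-unusual for some }t\in\cT.
\end{equation}
By Lemmas~\ref{model}(iii) and \ref{detect}, some choice of labels makes $(T_t,t)$ accurate for all $t\in\cT$ and gives at least $c_0\beta nD$ detected triples, where $c_0>0$ is a constant. We will show that whp no such structure exists in $\Gnp$.

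Fix the sets $T_t$ $(t\in\cT)$, $W_1$, $W_2$, and a set $W_0\subset W_1$ to play the role of the good vertices in $W_1$. Expose all pairs except those between $W_1$ and $W_2$. We may assume that the exposed graph has maximum degree at most $2D$. Fix a colouring of it and a model. There are $e^{O(nD)}$ choices so far. Every edge meeting a set $T_t$ has been exposed, so these choices determine $S_i^{T_t}(v,u)$ for all $v\in T_t$ and $u\in V$. We keep only the choices for which every $(T_t,t)$ is accurate.

A \emph{record} specifies, for each $w\in W_0$, numbers $z_{w,1},\dots,z_{w,m}\in\mathcal Z$ and disjoint $s$-sets $F'_{w,1},\dots,F'_{w,m}$. Each member $u$ of one of these sets is either an exposed neighbour of $w$ or a vertex of $W_2$. In the latter case the record also specifies a colour for $wu$. The record is \emph{present} if all these pairs $wu$ are edges. They are distinct, so each pair with $u\in W_2$ contributes a factor $p$ to the probability of this. The \emph{score} of a record is the number of its triples with $u\in W_2$ which satisfy \eqref{detected}.

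By \eqref{vector}, the vectors in \eqref{detected} are determined by the fixed choices, the number $z_{w,j}$, and the earlier sets $F'_{w,1},\dots,F'_{w,j-1}$ with their colours. Given these, at most $|\cT|n^{1-\epsilon}$ vertices can add to the score at step $(w,j)$. Give each exposed neighbour of $w$ weight $1$, and each coloured vertex of $W_2$ weight $p$, or $pn^\epsilon$ if it would add to the score. The total weight available at this step is at most
\[
 K=2D+rp\,(n+|\cT|n)=O^*(D).
\]
Summing over the steps in turn,
\[
 \E\sum_{\text{present records}}n^{\epsilon\cdot\text{score}}\le\Big(|\mathcal Z|\frac{K^s}{s!}\Big)^{mn}\le\Big(|\mathcal Z|\Big(\frac{eK}s\Big)^s\Big)^{mn}=n^{o(\beta nD)},
\]
because $K/s=n^{o(1)}$ and $\log|\mathcal Z|=o(s)$. By Markov's inequality and the union bound, the probability that for some choices there is a present record with score at least $c_0\beta nD$ is at most
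\[
 \exp\big(O(nD)-(\epsilon c_0-o(1))\beta nD\log n\big).
\]
This tends to $0$, since $\beta\log n\to\infty$. Hence whp $\Gnp$ has no valid colouring. \qed

\end{document}
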